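\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\pH}{{}^p\mathcal{H}}
\renewcommand{\SS}{\operatorname{SS}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\reg}{\mathrm{reg}}

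\begin{document}
\title[Jump loci, 1-forms, and vanishing cycles]{Jump Loci, 1-forms, and Vanishing Cycles on Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 32S60, 14K12; secondary 14F17}
\keywords{Cohomology jump loci, singular support, perverse sheaves, vanishing cycles, Abelian variety}

\begin{abstract}
Dutta, Hao and Liu proved that the singular support of a constructible complex on a complex Abelian variety and its cohomology jump loci determine the same set of holomorphic 1-forms. We give a short proof from textbook properties of perverse sheaves and vanishing cycles. The deepest input of the original proof, the classification of simple perverse sheaves of Euler characteristic zero, is replaced by one computation of vanishing cycles. The index theorem, the generic vanishing theorem and the structure theorem for jump loci are not assumed. The argument works with coefficients in any algebraically closed field.
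\end{abstract}

\maketitle

\section{Introduction}

A constructible complex on an Abelian variety has a local invariant, its singular support. It also has a global one, the set of its rank one twists with nonzero cohomology, which was studied by Kr\"amer and Weissauer \cite{KW15} and by Schnell \cite{Sch15}. Dutta, Hao and Liu \cite{DHL24} found an equality linking the two, and the purpose of this note is to simplify its proof. We begin with the notation.

Let $A$ be a complex Abelian variety and $D^b_c(A)$ the bounded constructible derived category of sheaves of $\C$-vector spaces on $A$. A point $\rho$ of the torus $\Char^0(A)\coloneqq\Hom(H_1(A,\Z),\C^*)$ defines a rank one local system $\C_\rho$.

\begin{definition}
The \textsl{cohomology jump loci} of $\sF\in D^b_c(A)$ are
\[
\sV^i(A,\sF)\coloneqq\{\rho\in\Char^0(A)\mid H^i(A,\sF\otimes\C_\rho)\neq0\},\qquad
\sV(A,\sF)\coloneqq\bigcup_i\sV^i(A,\sF).
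\]
\end{definition}

Every tangent space of $\Char^0(A)$ is canonically $H^1(A,\C)$. Taking the $(1,0)$-parts of the tangent spaces to the irreducible components of $\sV(A,\sF)$, and then their union, gives a subset $\sT(A,\sF)\subseteq H^0(A,\Omega^1_A)$. The singular support $\SS(\sF)$ lies in $T^*A=A\times H^0(A,\Omega^1_A)$, and we write $\pi$ for the second projection.

\begin{theorem}[{\cite[Theorem 1.2]{DHL24}}]\label{thm:main}
Every $\sF\in D^b_c(A)$ satisfies
\[
\pi(\SS(\sF))=\sT(A,\sF),
\]
and this set is a finite union of linear subspaces of $H^0(A,\Omega^1_A)$.
\end{theorem}

The proof in \cite{DHL24} uses Kashiwara's index theorem, generic vanishing and propagation of jump loci \cite{BSS18,LMW21}, and a comparison between the jump loci of a complex and those of its perverse cohomology \cite[Proposition 6.11]{LMW21}. Above all, it uses the theorem that a simple perverse sheaf of Euler characteristic zero is, up to a twist, pulled back from a quotient of smaller dimension. Weissauer proved this by means of convolution and reduction to finite fields \cite{Wei12,Wei16}. Schnell proved it through the Fourier--Mukai transform of holonomic $D$-modules \cite[Theorem 7.6]{Sch15}. For simple $A$ there is a short argument with characteristic cycles \cite[Proposition 10.1]{KW15}, but Weissauer reports in \cite[\S1]{Wei12} that his attempt to extend it to all $A$ did not succeed.

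We use none of these results. From the general facts listed in \S\ref{sec:prelim} we prove the following more precise statement, in which $\C$ is replaced by $\K$ in the definitions of $D^b_c$, $\Char^0$ and $\sV$.

\begin{theorem}\label{thm:precise}
Let the coefficient field $\K$ be algebraically closed, of any characteristic.
\begin{enumerate}
\item For every simple perverse sheaf $\sP$ on $A$ there are a quotient $q\colon A\to C$ by an Abelian subvariety and a character $\rho$ such that
\[
\pi(\SS(\sP))=q^*H^0(C,\Omega^1_C)\qquad\text{and}\qquad\sV(A,\sP)=\rho\cdot q^*\Char^0(C).
\]
\item For every $\sF\in D^b_c(A)$ we have $\sV(A,\sF)=\bigcup_\sP\sV(A,\sP)$, where $\sP$ runs over the composition factors of the perverse cohomology sheaves of $\sF$.
\end{enumerate}
\end{theorem}

\begin{remark}
In particular $\sV(A,\sF)$ is a finite union of translated subtori, so the tangent spaces in Theorem \ref{thm:main} do not depend on a choice of base points. For $\K=\C$ this is part of Schnell's structure theorem \cite{Sch15}, which also covers each $\sV^i(A,\sF)$ separately. In positive characteristic, \cite[Proposition 3.7]{DHL24} treats simple Abelian varieties.
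\end{remark}

The new step is the choice of a test form. When $\pi(\SS(\sP))$ is a proper subset of $H^0(A,\Omega^1_A)$, a general 1-form on $A$ produces no vanishing cycles. We take instead a form that is general in an irreducible component of $\pi(\SS(\sP))$. That component consists of the 1-forms of a quotient $q\colon A\to C$, and the vanishing cycles turn out to be a nonzero local system on finitely many fibres of $q$. A fibre has Abelian fundamental group, so after a rank one twist this local system has a nonzero section. If $\sP$ is simple, that section forces the twist of $\sP$ to be a pullback from $C$ (Proposition \ref{prop:descent}). On $C$, the cohomology is then computed by mapping to a circle.

\begin{remark}
The other steps adapt known ideas, and we prove them in full. Lemma \ref{lem:linear} is contained in \cite{Wei11} and \cite[Proposition 3.2]{DHL24}, and its proof shortens a dimension count that goes back to Hacon and Kov\'acs \cite{HK05}. Recognising a pullback from the lowest perverse direct image is due to \cite[4.2.6]{BBD82} and is used in \cite[\S5]{Wei12}. Microlocal data over a general 1-form on $A$ appear in \cite{FK00,Kra22}. Proposition \ref{prop:circle} also follows from \cite{FK00,BSS18}. Our proof of it is a sheaf version of Novikov's inequalities (see \cite{Far04}); circle-valued Morse theory was applied to subvarieties of Abelian and semi-Abelian varieties in \cite{EGM18,LMW17}. Finally, the reduction to simple perverse sheaves follows \cite{DHL24}, and the lowest degree argument for part (2) is a variant of the one in \cite[Proposition 3.7]{DHL24}.
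\end{remark}

\subsection*{Convention}
From now on the coefficient field is an algebraically closed field $\K$. A \textsl{general} point is one in a suitable dense Zariski open set. A \textsl{quotient} $q\colon A\to C=A/B$ is always by an Abelian subvariety $B$, possibly $0$ or $A$. We identify $H^0(C,\Omega^1_C)$ with the space of 1-forms on $A$ whose restriction to $B$ is zero.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constructible complexes and singular support}\label{sec:ss}

For $\sF\in D^b_c(A)$, the complexes $R\Gamma(A,\sF\otimes\K_\rho)$ are the fibres of a perfect complex on $\Char^0(A)$, as one sees from a finite triangulation adapted to $\sF$ (see also \cite[\S2]{BSS18}). Hence each $\sV^i(A,\sF)$ is Zariski closed, and $\chi(A,\sF\otimes\K_\rho)$ does not depend on $\rho$.

Let $X$ be a complex manifold, and identify complex covectors with their real parts. Any bounded complex of sheaves $\sF$ on $X$, constructible or not, has a singular support $\SS(\sF)\subseteq T^*X$ \cite[Definition 5.1.2]{KS90}. It is closed, and it is unchanged by a rank one twist. By its definition, for every smooth real function $h$,
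\begin{equation}\label{eq:ss}
(x,dh_x)\notin\SS(\sF)\quad\Longrightarrow\quad\big(R\Gamma_{\{h\geq h(x)\}}\sF\big)_x=0.
\end{equation}

For $\sF\in D^b_c(A)$, the set $\SS(\sF)$ is a finite union of conormal varieties $T^*_ZA\coloneqq\overline{T^*_{Z^\reg}A}$ of irreducible subvarieties $Z$. It is the union of the supports of the characteristic cycles of the $\pH^i(\sF)$, which is the definition used in \cite{DHL24}; see \cite[Theorem 8.5.5, \S10.3]{KS90} and \cite{MS22}. Characteristic cycles of perverse sheaves are additive and effective, so
\begin{equation}\label{eq:factors}
\SS(\sF)=\bigcup_\sP\SS(\sP),
\end{equation}
with $\sP$ running over the composition factors of the $\pH^i(\sF)$.

\begin{theorem}[{\cite[4.2.4--4.2.6]{BBD82}, \cite[Proposition 5.4.5]{KS90}}]\label{thm:smooth}
Let $q\colon X\to Y$ be a smooth surjective morphism of smooth varieties, with connected fibres of dimension $b$.
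\begin{enumerate}
\item If $\sP$ is perverse on $X$, then $\pH^i(Rq_*\sP)=0$ for $i<-b$.
\item If $\sQ$ is a simple perverse sheaf on $Y$, then $q^*\sQ[b]$ is a simple perverse sheaf on $X$. Its singular support consists of the pullbacks of the covectors in $\SS(\sQ)$.
\end{enumerate}
\end{theorem}

\subsection{Vanishing cycles}

For a holomorphic function $f$ on $X$, set
\[
\phi_f\sF\coloneqq\big(R\Gamma_{\{\Re f\geq0\}}\sF\big)|_{f^{-1}(0)}.
\]
We regard complexes on closed subsets as complexes on $X$. The functor $\phi_f$ commutes with twisting by local systems, and base change gives $\phi_f\circ Rq_*\simeq Rq_*\circ\phi_{f\circ q}$ for proper $q$. On constructible complexes it is the usual vanishing cycle functor, normalised to be exact for the perverse t-structure \cite[Exercise VIII.13, Corollary 10.3.13]{KS90}; see also \cite{MS22}. For $f=0$ it is the identity.

We also need the local form of a sheaf near a general point of its singular support.

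\begin{theorem}[{\cite[Proposition 6.6.1]{KS90}}]\label{thm:KS}
Let $Z\subseteq X$ be a closed submanifold and $p\in T^*_ZX$. Suppose that $\SS(\sF)\subseteq T^*_ZX$ near $p$. Then there are a bounded complex of vector spaces $M$ and morphisms $\sF\leftarrow\sF'\to M_Z$ such that $p$ lies in the singular support of neither cone. Here $M_Z$ is the constant complex on $Z$.
\end{theorem}

\begin{lemma}\label{lem:local}
Let $\sP$ be perverse on $X$, let $f(x)=0$, and suppose that $p=(x,df_x)\in\SS(\sP)$. Assume that $\SS(\sP)=T^*_ZX$ near $p$ for a submanifold $Z$, and that
\[
f|_Z=z_1^2+\dots+z_r^2
\]
in local coordinates $z_1,\dots,z_{r+b}$ on $Z$ centred at $x$. Then, near $x$, the complex $\phi_f\sP$ is a nonzero constant sheaf on $N=\{z_1=\dots=z_r=0\}\subseteq Z$, placed in degree $-b$.
\end{lemma}

\begin{proof}
Shrink $X$ and apply Theorem \ref{thm:KS}. We have $M\neq0$ because $p\in\SS(\sP)$. The singular supports of the two cones are closed, so they miss $(y,df_y)$ for all $y$ near $x$. By \eqref{eq:ss}, the functor $\phi_f$ kills both cones near $x$. Hence, near $x$,
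\[
\phi_f\sP\simeq\phi_f(M_Z)\simeq M_N[-r].
\]
For the second isomorphism, note that the situation on $Z$ is a product of $N$ with a ball in $\C^r$. In that ball $\sum z_i^2$ has no critical point other than the origin, and $\{\Re\sum z_i^2<0\}$ is homotopy equivalent to $S^{r-1}$ (empty if $r=0$). Finally, $\phi_f\sP$ is perverse and $\dim N=b$, so $M[-r]$ is concentrated in degree $-b$.
\end{proof}

\section{Constructible complexes on Abelian varieties}

\subsection{Linearity and descent}

We first describe the components of a singular support. We then show that, for a simple perverse sheaf, one of them controls all the others.

\begin{lemma}\label{lem:linear}
For every irreducible closed subvariety $Z\subseteq A$ there is a quotient $C=A/B$ such that $Z+B=Z$ and $\pi(T^*_ZA)=H^0(C,\Omega^1_C)$.
\end{lemma}

\begin{proof}
The variety $\Lambda=T^*_ZA$ is irreducible of dimension $g=\dim A$. Let $B$ be the largest Abelian subvariety on which all forms in $\pi(\Lambda)$ restrict to zero, and let $C=A/B$. Then $\pi(\Lambda)$ is a closed subvariety of $W=H^0(C,\Omega^1_C)$. For each of the countably many Abelian subvarieties $B'\not\subseteq B$, the condition $\omega|_{B'}=0$ defines a proper closed subset of $\Lambda$. The points $(z,\omega)\in\Lambda$ that avoid these subsets and have $z\in Z^\reg$ are therefore dense. Fix one, and let $N\subseteq Z$ be an irreducible component through $z$ of the fibre $\{x\mid(x,\omega)\in\Lambda\}$.

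At a general $x\in N$, the form $\omega$ kills $T_xZ\supseteq T_xN$. For large $n$, the Abelian subvariety $B'$ generated by $N-z$ is the image of the map $N^n\to A$, $(x_i)\mapsto\sum(x_i-z)$. This map pulls $\omega$ back to $\sum\mathrm{pr}_i^*\omega$, which vanishes on a dense open set. So $\omega|_{B'}=0$, and the choice of $\omega$ gives $N\subseteq z+B$. Now
\[
\dim B\geq\dim N\geq g-\dim\pi(\Lambda)\geq g-\dim W=\dim B.
\]
Thus $\pi(\Lambda)=W$ and $z+B=N\subseteq Z$. Such points $z$ are dense in $Z$, so $Z+B=Z$.
\end{proof}

In particular, every irreducible component of $\pi(\SS(\sF))$ is the space of 1-forms of a quotient.

\begin{lemma}\label{lem:cycles}
Let $\sP$ be a perverse sheaf on $A$. Let $q\colon A\to C$ be a quotient, with fibres of dimension $b$, such that $W=H^0(C,\Omega^1_C)$ is an irreducible component of $\pi(\SS(\sP))$. For general $\omega\in W$ there is a nonempty finite set $\Sigma\subseteq C$ with the following properties.
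\begin{enumerate}
\item $(x,\omega)\in\SS(\sP)$ if and only if $q(x)\in\Sigma$.
\item Let $c\in\Sigma$, and let $f$ be the function on a small ball around $c$ with $df=\omega$ and $f(c)=0$. Then $\phi_{f\circ q}\sP\simeq E_c[b]$ for a nonzero local system $E_c$ on the whole fibre $q^{-1}(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general $\omega\in W$ lies in the image of only those components of $\SS(\sP)$ whose image equals $W$. By Lemma \ref{lem:linear}, each of these has the form $T^*_{q^{-1}(Y)}A$, so it is the preimage in $A\times W$ of $T^*_YC\subseteq C\times W$. Let $\Gamma\subseteq C\times W$ be the union of these $T^*_YC$. It has pure dimension $\dim W$ and maps onto $W$.

Let $\Gamma^\circ\subseteq\Gamma$ consist of the points that lie on just one $T^*_YC$, and over a smooth point of that $Y$. This set is smooth, open and dense. A general $\omega$ is outside the image of $\Gamma\setminus\Gamma^\circ$ for dimension reasons, and it is a regular value of $\Gamma^\circ\to W$. So $\Sigma=\{c\mid(c,\omega)\in\Gamma\}$ is finite and nonempty, and (1) holds.

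Let $c\in\Sigma$, with $(c,\omega)\in T^*_YC$. Since $\omega$ is a regular value, the graph of $df$ meets $T^*_YC$ transversally at this point. This says that $c$ is a nondegenerate critical point of $f|_Y$. By the holomorphic Morse lemma, $f|_Y=z_1^2+\dots+z_r^2$ in suitable coordinates on $Y$. Lemma \ref{lem:local} therefore applies to $f\circ q$ and $Z=q^{-1}(Y)$ at \emph{every} point of $q^{-1}(c)$. Off this fibre, $\phi_{f\circ q}\sP$ vanishes by (1) and the implication \eqref{eq:ss}. This proves (2).
\end{proof}

\begin{proposition}\label{prop:descent}
Let $\sP$ be a simple perverse sheaf on $A$. There are a quotient $q\colon A\to C$ with fibres of some dimension $b$, a character $\rho\in\Char^0(A)$ and a perverse sheaf $\sQ$ on $C$ such that
\[
\sP\otimes\K_\rho\simeq q^*\sQ[b]\qquad\text{and}\qquad\pi(\SS(\sP))=\pi(\SS(\sQ))=H^0(C,\Omega^1_C).
\]
\end{proposition}

\begin{proof}
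Choose an irreducible component $W$ of $\pi(\SS(\sP))$, and take $q$, $\omega$, $c$, $f$ as in Lemma \ref{lem:cycles}. The monodromy operators of $E_c$ commute, so they have a common eigenvector. Every character of $\pi_1(q^{-1}(c))$ extends to $\pi_1(A)$, of which it is a direct summand. Hence there is a $\rho\in\Char^0(A)$ with
\[
H^0(q^{-1}(c),E_c\otimes\K_\rho)\neq0.
\]
Put $\sG=Rq_*(\sP\otimes\K_\rho)$. The complex $\phi_f\sG\simeq Rq_*(E_c\otimes\K_\rho)[b]$ is supported at the point $c$ and has nonzero cohomology in degree $-b$. Since $\phi_f$ is t-exact, $\pH^{-b}(\sG)\neq0$.

Let $\sQ$ be a simple subobject of $\pH^{-b}(\sG)$. Adjunction and Theorem \ref{thm:smooth}(1) give
\[
\Hom(q^*\sQ[b],\sP\otimes\K_\rho)=\Hom(\sQ[b],\sG)=\Hom(\sQ,\pH^{-b}(\sG))\neq0.
\]
Both $q^*\sQ[b]$ and $\sP\otimes\K_\rho$ are simple, so they are isomorphic. By Theorem \ref{thm:smooth}(2) we then have $W\subseteq\pi(\SS(\sP))=\pi(\SS(\sQ))\subseteq W$.
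\end{proof}

\subsection{Mapping to a circle}

The next proposition computes the twisted cohomology of the sheaf $\sQ$ just obtained.

\begin{proposition}\label{prop:circle}
Let $\sQ$ be a perverse sheaf on an Abelian variety $C$ with $\pi(\SS(\sQ))=H^0(C,\Omega^1_C)$. For general $\sigma\in\Char^0(C)$, the cohomology $H^\bullet(C,\sQ\otimes\K_\sigma)$ is nonzero and concentrated in degree $0$.
\end{proposition}

\begin{proof}
Jump loci are closed and the Euler characteristic is constant, so it is enough to find one such $\sigma$. The forms whose real part has integral periods make up a lattice of full rank in $H^0(C,\Omega^1_C)$, which is Zariski dense. So one of them, say $\omega$, satisfies Lemma \ref{lem:cycles} for $\sQ$, with $q$ the identity and $b=0$. The $E_c$, for $c\in\Sigma$, are then nonzero vector spaces.

Let $h\colon C\to\R/\Z$ be the homomorphism with $dh=\Re\omega$. The complex $\sG=Rh_*\sQ$ is $\R$-constructible, because $h$ is proper and real analytic \cite[Proposition 8.4.8]{KS90}. Choose cyclically ordered points $s_k\in\R/\Z$, indexed by $k\in\Z/n$ with $n\geq3$, that include $h(\Sigma)$ and are such that $\sG$ is constant on each open arc $I_k=(s_{k-1},s_k)$. The arcs $U_k=(s_{k-1},s_{k+1})$ cover the circle, and $R\Gamma(U_k,\sG)=\sG_{s_k}$. Restricting from $U_k$ to $I_k$ and to $I_{k+1}$ respectively gives two maps of finite dimensional spaces
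\[
\alpha^i,\beta^i\colon\bigoplus_kH^i(\sG_{s_k})\longrightarrow\bigoplus_kH^i(I_k,\sG).
\]
For $t\in\K$ set
\[
d_i(t)=\dim\ker(\alpha^i-t\beta^i)+\dim\coker(\alpha^{i-1}-t\beta^{i-1}).
\]

For $t\neq0$, let $L_t$ be the rank one local system that is trivial on each $U_k$ and is glued by multiplication by $t$ over each $I_k$. The Mayer--Vietoris sequence and the projection formula give
\[
d_i(t)=\dim H^i(\R/\Z,\sG\otimes L_t)=\dim H^i(C,\sQ\otimes h^*L_t).
\]

For $t=0$, put $M_k=(R\Gamma_{[s_k,s_{k+1})}\sG)_{s_k}$. The distinguished triangles $M_k\to\sG_{s_k}\to R\Gamma(I_k,\sG)$ give $d_i(0)=\sum_k\dim H^i(M_k)$. By proper base change, $M_k$ is the cohomology of the fibre $h^{-1}(s_k)$ with coefficients in $R\Gamma_{h^{-1}[s_k,s_{k+1})}\sQ$. On this fibre the stalks of the latter complex vanish outside $\Sigma$, by \eqref{eq:ss}. At a point $c\in\Sigma$ of the fibre the stalk is $(\phi_f\sQ)_c=E_c$, since $h=s_k+\Re f$ near $c$. Hence
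\[
\bigoplus_kM_k\simeq\bigoplus_{c\in\Sigma}E_c,
\]
so $d_0(0)>0$ and $d_i(0)=0$ for $i\neq0$.

Each $d_i$ is upper semicontinuous in $t$, and $\sum(-1)^id_i$ is constant. So $d_0(t)>0$ and $d_i(t)=0$ for $i\neq0$ when $t$ is general, and we take $\K_\sigma=h^*L_t$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:precise} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
\textbf{Step 1: simple perverse sheaves.}
Write $\sP\otimes\K_\rho\simeq q^*\sQ[b]$ as in Proposition \ref{prop:descent}, which already gives the formula for $\pi(\SS(\sP))$. As a real torus, $A$ splits as $B\times C$ with $q$ the second projection. For characters $\tau$ of $\pi_1(B)$ and $\sigma$ of $\pi_1(C)$, the K\"unneth formula reads
\[
R\Gamma(A,\sP\otimes\K_{\rho\cdot(\tau,\sigma)})\simeq R\Gamma(B,\K_\tau)\otimes R\Gamma(C,\sQ\otimes\K_\sigma)[b].
\]
Since $B$ is a product of circles, the first factor vanishes for $\tau\neq1$. For $\tau=1$ its lowest cohomology is in degree $0$. By Proposition \ref{prop:circle}, the closed set $\sV(A,\sP)$ is therefore $\rho\cdot q^*\Char^0(C)$, which is irreducible of codimension $2b$. The same formula shows:
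\begin{itemize}
\item[$(*)$] for general $\eta\in\sV(A,\sP)$, the least $i$ with $H^i(A,\sP\otimes\K_\eta)\neq0$ is $-b$.
\end{itemize}
Note that $b$ depends only on the set $\sV(A,\sP)$.

\medskip
\textbf{Step 2: arbitrary complexes.}
Refine the perverse truncations of $\sF$ by composition series. This gives complexes $0=\sF_0,\sF_1,\dots,\sF_m=\sF$ and distinguished triangles
\[
\sF_{k-1}\longrightarrow\sF_k\longrightarrow\sP_k[-n_k]\xrightarrow{+1},\qquad n_1\leq\dots\leq n_m,
\]
where the $\sP_k$ are the composition factors. Put $V_k=\sV(A,\sP_k)$. The triangles show that $\sV(A,\sF)\subseteq\bigcup V_k$.

Conversely, let $V$ be maximal among the $V_k$ for inclusion, let $2b$ be its codimension, and let $\eta\in V$ be general. If $V_k\neq V$, then $\eta\notin V_k$ and $\sP_k\otimes\K_\eta$ has no cohomology. If $V_k=V$, its cohomology starts in degree $-b$, by $(*)$. Let $j$ be the first index with $V_j=V$, and put $d=n_j-b$. Then
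\[
H^d(A,\sF_j\otimes\K_\eta)\simeq H^{-b}(A,\sP_j\otimes\K_\eta)\neq0.
\]
For $k>j$ we have $d-1-n_k<-b$, so the first term vanishes in the exact sequence
\[
H^{d-1-n_k}(A,\sP_k\otimes\K_\eta)\longrightarrow H^d(A,\sF_{k-1}\otimes\K_\eta)\longrightarrow H^d(A,\sF_k\otimes\K_\eta).
\]
Hence $H^d(A,\sF\otimes\K_\eta)\neq0$. As $\sV(A,\sF)$ is closed, it contains $V$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\K=\C$. By Theorem \ref{thm:precise} and \eqref{eq:factors}, there are finitely many quotients $q_k\colon A\to C_k$ and characters $\rho_k$ such that
\[
\pi(\SS(\sF))=\bigcup_kq_k^*H^0(C_k,\Omega^1_{C_k}),\qquad
\sV(A,\sF)=\bigcup_kV_k,\qquad V_k=\rho_k\cdot q_k^*\Char^0(C_k).
\]
The first formula gives the linearity. At each of its points, $V_k$ has tangent space $q_k^*H^1(C_k,\C)$, whose $(1,0)$-part is $q_k^*H^0(C_k,\Omega^1_{C_k})$. The irreducible components of $\sV(A,\sF)$ are the maximal $V_k$, and the tangent space of any $V_k$ lies in that of a maximal one. Therefore
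\[
\sT(A,\sF)=\bigcup_kq_k^*H^0(C_k,\Omega^1_{C_k})=\pi(\SS(\sF)).\qedhere
\]
\end{proof}

\end{document}
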